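# When is the Lagrangian Ceresa cycle torsion?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corradini proved that the Lagrangian Ceresa cycle of a generic tropical curve of type $K_4$ has infinite order in the oriented algebraic Lagrangian cobordism group. We give a necessary and sufficient condition for infinite order, valid for trivalent curves of every genus and for all edge lengths. For rationally independent lengths, the order is infinite exactly when the graph has a 2-edge-connected component of genus at least 3. This proves Corradini's higher-genus conjecture and includes curves whose flux obstruction vanishes. For $K_4$ we determine all exceptional edge lengths. For generic $K_4$ we show that the Maslov-zero part of the symplectic Griffiths group has rank 15.

## 1. Introduction

Throughout, a tropical curve $C$ is a finite connected graph $G$ of genus $g\ge1$ and valence at most 3, with edge set $E$ and lengths $\ell_e>0$. Let $J$ be its Jacobian and $X(J)=T^*J/T^*_{\mathbb Z}J$. Corradini [Co] introduced the group $\operatorname{algCob}^{or}(X(J))$, a mirror to cycles modulo algebraic equivalence, and the Lagrangian Ceresa cycle $Z_C=L_C-L_C^-$ in it. The definitions are recalled in §2.

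### Previous results

Corradini proved that $Z_C$ has infinite order for $G=K_4$ and generic lengths [Co, Theorem 1.1]. She conjectured the same for generic trivalent curves of any genus containing $K_4$ [Co, Conjecture 6.1]. Her obstruction is a flux, obtained by integrating $\omega^2$ over a bounding chain. It lifts a tropical invariant of Zharkov [Zh].

On the tropical side, Ritter [Ri] showed that for very general lengths this invariant is nonzero exactly when $G$ has a $K_4$ or $L_3$ minor. Amini, Corey and Monin [ACM] constructed a tropical Abel–Jacobi map and computed the Ceresa class.

Rathel-Fournier [RF], extending Eliashberg's work in the exact case, identified the ordinary cobordism group of Lagrangian immersions with a homotopy group of a Thom spectrum. We use his method in §3.

These results do not decide the order of $Z_C$ when its flux is torsion.

### The criterion

Put $\Lambda=H_1(G;\mathbb Q)$ and $N=H^1(G;\mathbb Q)$. Orient each edge $e$ from $e^-$ to $e^+$, and let $b_e\in N$ record the coefficient of $e$ in a cycle. Choose a spanning tree $T$ with root $o$. The fundamental cycles $\lambda_f$ and the classes $n_f=b_f$, for $f\notin T$, are dual bases. Put $\lambda_e=0$ for $e\in T$.

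In the exterior algebra $\bigwedge(\Lambda\oplus N)$ set
$$H_+=\textstyle\bigwedge^2\Lambda\otimes N,\qquad H_-=\Lambda\otimes\bigwedge^2N .$$
For $y\in\mathbb Q^E$, let $p_v(y)=\sum\pm y_eb_e$ be the signed sum along the path in $T$ from $o$ to $v$. Define
$$Q_y=\sum_e y_e\,b_e\otimes b_e:\Lambda\to N,\qquad 
\kappa(y)=\frac12\sum_{f\notin T}\lambda_f\,n_f\,\big(p_{f^-}(y)+p_{f^+}(y)\big)\in H_- .$$
Up to normalisation, $\kappa$ is the Ceresa class of [ACM]. Let $D_y$ be the even derivation equal to $Q_y$ on $\Lambda$ and to zero on $N$.

The edge lengths enter only through the subspace
$$U=\{(\eta(\ell_e))_e\ :\ \eta:\mathbb R\to\mathbb Q\text{ is }\mathbb Q\text{-linear}\}\subset\mathbb Q^E .$$
Its dimension $r$ equals that of the $\mathbb Q$-span of the lengths. Since $\ell\in U\otimes\mathbb R$, we can fix $x\in U$ with positive entries. Then $D_x:H_+\to H_-$ is bijective (Lemma 4.1). Let $A_-$ be the largest subspace of $\ker(D_x|_{H_-})$ stable under $D_yD_x^{-1}$ for all $y\in U$.

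**Theorem A.** *The cycle $Z_C$ has finite order in $\operatorname{algCob}^{or}(X(J))$ if and only if*
$$\kappa(y)-D_yD_x^{-1}\kappa(x)\in A_-\qquad\text{for all }y\in U.\tag{$*$}$$

This is a finite computation in rational linear algebra. For instance, $(*)$ holds in every genus when the lengths are commensurable.

**Theorem B.** *Suppose the edge lengths are linearly independent over $\mathbb Q$. Then $Z_C$ has infinite order if and only if, after deleting the bridges of $G$, some component has genus at least 3.*

This proves [Co, Conjecture 6.1]. It also applies to graphs of hyperelliptic type, for which the flux vanishes ([Ri], [Co, §7.1]). The smallest example is a 4-cycle with two opposite edges doubled.

Now let $G=K_4$, with vertices $0,1,2,3$. The map $y\mapsto Q_y$ identifies $\mathbb R^E$ with the symmetric $3\times3$ matrices. Write $\hat y_e=y_e/x_e$ and
$$q(y,y)=\sum_{i<j}\frac{(\hat y_{ik}-\hat y_{jk})(\hat y_{il}-\hat y_{jl})}{x_{ij}},\qquad \{i,j,k,l\}=\{0,1,2,3\}.\tag{1}$$
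Let $\Pi_i\subset N_{\mathbb R}$ be the plane spanned by the $b_e$ at vertex $i$.

**Theorem C.** *Let $G=K_4$.*

1. *If $r\ge4$, then $Z_C$ has infinite order.*
2. *If $r=3$, it has finite order if and only if $U\otimes\mathbb R$ is spanned by three matrices $v\otimes v$ with $v\in\Pi_0\cup\dots\cup\Pi_3$.*
3. *If $r=2$ and $U=\langle x,y\rangle$, it has finite order if and only if $q(y,y)=q(y,Q_yQ_x^{-1}Q_y)=0$.*
4. *If $r=1$, it has finite order.*

Part 1 replaces the genericity assumption in Corradini's theorem by an explicit condition, and the bound 4 is sharp (Example 6.2).

**Theorem D.** *Let $G=K_4$ and $r=6$. Let $\mathcal G\subset\operatorname{algCob}^{or}(X(J))$ consist of the null-homologous combinations of Lagrangians of Maslov class zero. Then $\mathcal G\otimes\mathbb Q$ is isomorphic to the 15-dimensional space of quartic forms on $N$. The cycle $Z_C$ corresponds to an equation of $\Pi_0\cup\dots\cup\Pi_3$.*

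By contrast, the Griffiths group of a very general abelian threefold has infinite rank [Nor]. So the infinite generation anticipated in [Co, Remark 6.5] cannot hold rationally for graded Lagrangians. The quartic parallels a theorem of Collino and Pirola [CP].

Our finite-order statements use immersed cobordisms, as Corradini's definition allows. We make no such claim for embedded or unobstructed cobordisms. The infinite-order statements hold a fortiori for any smaller class of cobordisms.

## 2. Conventions

A tropical torus $B=N_{\mathbb R}/Q\Lambda_{\mathbb Z}$ is given by lattices $\Lambda_{\mathbb Z},N_{\mathbb Z}$ of rank $n$ and a lattice embedding $Q:\Lambda_{\mathbb Z}\to N_{\mathbb R}$. We write $\Lambda,N$ for the rational spans. The torus is *polarised* if some rational pairing $\Lambda\times N\to\mathbb Q$ makes $(\lambda,Q\lambda')$ symmetric and positive definite. For $J$ we have $Q=Q_\ell$. We use the coordinates
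$$X(B)=\Lambda_{\mathbb R}/\Lambda_{\mathbb Z}\times N^*_{\mathbb R}/N^*_{\mathbb Z}\ni(u,\xi),\qquad\omega=d\langle Qu,d\xi\rangle .$$
The fibre over $p\in N_{\mathbb R}$ is $F_p=\{Qu=p\}$.

Lagrangians are closed, oriented and immersed, and disjoint union is addition. The group $\operatorname{algCob}^{or}(X)$ is generated by Lagrangians, with relations
$$\Gamma(F_p)=\Gamma(F_{p'}).$$
Here $B'$ is polarised, $\Gamma$ is a Lagrangian in $\overline{X(B')}\times X$, and $p,p'$ are regular values of $\Gamma\to B'$. The Lagrangian $\Gamma(F_p)$ is the fibre over $p$, projected to $X$.

Definition 4.3 of [Co] also asks that $\Gamma\to B'$ be onto. This gives the same group, since we may add to $\Gamma$ the product of the zero section with a fixed Lagrangian. Cobordant Lagrangians have the same class, by doubling the cobordism [Co, Remark 4.5]. In particular, reversing the orientation changes the sign.

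Let $G^\circ$ be $G$ without its bridges, which the Abel–Jacobi map contracts. A *lift* $L_C$ is a Lagrangian of Maslov class zero glued from the following pieces.

- Over each edge $e$ of $G^\circ$, the product of a segment with a torus $T_e=\{\langle b_e,\xi\rangle=\varepsilon_e\}$. It is oriented by the direction of $e$ and the co-orientation $b_e$.
- Near each trivalent vertex of $G^\circ$, the product of a Lagrangian pair of pants over the plane of the three edges with the conormal torus $T^{g-2}$.

These are the lifts of [Ma], [Mi] and [SS, Corollary 4.9]. Our results hold for any choice of lift and base point. The Lagrangian $L_C^-$ is the image of $L_C$ under $(u,\xi)\mapsto(-u,-\xi)$. Its orientation is $(-1)^g$ times the pushforward orientation, so that it is homologous to $L_C$.

As $TX(B)$ is trivial, every Lagrangian has a stable Gauss map to $\mathrm U/\mathrm{SO}$. We call the Lagrangian *rationally framed* if this map is zero on reduced rational cohomology. The ring $H^*(\mathrm U/\mathrm{SO};\mathbb Q)$ is exterior on generators of degrees $1,5,9,\dots$, the first being the Maslov class.

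The Gauss map of $L_C$ is constant on edge pieces and along the tori $T^{g-2}$, so it factors through a 2-complex. Hence $L_C$ and $L_C^-$ are rationally framed.

We use two forms of the Gromov–Lees h-principle [RF, Theorem 2.3 and Lemma 3.7].

**(H1)** Let a Lagrangian bundle map $TV\to TX$ cover $f$ and agree with $df$ near a closed set $S$. If $[f^*\omega]=0$ in $H^2(V,S;\mathbb R)$, the bundle map is homotopic relative to $S$ to the differential of a Lagrangian immersion.

**(H2)** Every class in $H^1(L;\mathbb R)$ is the flux of a path of Lagrangian immersions starting at a given one.

## 3. A complete invariant

Write $R$ for $\mathbb R$ regarded as a $\mathbb Q$-vector space, and set
$$K(B)=\textstyle\bigwedge_{\mathbb Q}(\Lambda\oplus N\oplus R).$$
Elements of $R$ anticommute in this algebra. Since $N_{\mathbb R}=N\otimes_{\mathbb Q}R$, every $p\in N_{\mathbb R}$ is an even nilpotent element of $K(B)$.

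Let $D$ be the odd derivation with $D\lambda=Q\lambda$ for $\lambda\in\Lambda$ and $D=0$ on $N\oplus R$. Give $\Lambda$ and $R$ degree $1$, and $N$ degree $-1$. Then $D$ has degree $-1$ and $D^2=0$.

A *morphism* $K(B')\to K(B)$ is a $\bigwedge R$-linear chain map of degree zero. Let $\operatorname{Alg}$ be the space of degree-zero cycles of $K(B)$ spanned by the boundaries and by the elements
$$\Phi(e^p-1),\qquad B'\text{ polarised},\quad p\in N'_{\mathbb R},\quad \Phi:K(B')\to K(B)\text{ a morphism}.$$
Morphisms preserve $\operatorname{Alg}$. In particular, so does multiplication by a degree-zero cycle. If $B$ is polarised, then replacing $p$ by its multiples shows that $p^k\in\operatorname{Alg}$ for $k\ge1$. The powers $p^k$ span all products $p_1\cdots p_k$, so
$$\textstyle\bigwedge^kN\otimes\bigwedge^kR\subset\operatorname{Alg}\qquad(k\ge1).\tag{2}$$

**Theorem 3.1.** *There is an additive invariant $\operatorname{ch}(L)\in H_0(K(B))$ that induces a map*
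$$\operatorname{algCob}^{or}(X(B))\otimes\mathbb Q\longrightarrow H_0(K(B))/\operatorname{Alg}.$$
*Its restriction to the span of the rationally framed Lagrangians is an isomorphism.*

The proof occupies the rest of this section.

### A torus bundle

Let $W\subset R$ be a finitely generated subgroup with $Q\Lambda_{\mathbb Z}\subset N_{\mathbb Z}\otimes W$. We enlarge $W$ whenever necessary. Put $W_{\mathbb R}=W\otimes_{\mathbb Z}\mathbb R$, with evaluation map $\operatorname{ev}:W_{\mathbb R}\to\mathbb R$. From now on $Qu$ takes values in $N\otimes W_{\mathbb R}$, so the corresponding point of $B$ is $\operatorname{ev}Qu$. Define
$$\mathcal E_W=\big(\Lambda_{\mathbb R}\times N_{\mathbb R}^*/N_{\mathbb Z}^*\times W_{\mathbb R}/W\big)/\Lambda_{\mathbb Z},\qquad
\lambda\cdot(u,\xi,w)=(u+\lambda,\ \xi,\ w-\langle Q\lambda,\xi\rangle).$$
This is a principal torus bundle over $X(B)$ with connection $\tau=dw+\langle Qu,d\xi\rangle$. The real 1-form $\vartheta=\operatorname{ev}\tau$ satisfies $d\vartheta=\omega$.

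Choose integral bases $\lambda_a,n_j,t_i$ of $\Lambda_{\mathbb Z},N_{\mathbb Z},W$. Let $\mathcal I$ be the exterior $\mathbb Q$-algebra on the component forms $du^a,d\xi_j,\tau^i$. The space $\mathcal E_W$ is a nilmanifold, and by Nomizu's theorem [Nom] its invariant forms $\mathcal I\otimes\mathbb R$ compute its real cohomology. Closed forms in $\mathcal I$ have rational periods, because they are polynomial over $\mathbb Q$ in charts with integral affine transition maps. Thus $H^*(\mathcal I)=H^*(\mathcal E_W;\mathbb Q)$.

Let $\mathcal I$ act on $K_W=\bigwedge(\Lambda\oplus N\oplus W_{\mathbb Q})$ by
$$du^a\mapsto\partial/\partial\lambda_a,\qquad d\xi_j\mapsto n_j\,\cdot\ ,\qquad\tau^i\mapsto\partial/\partial t_i .$$
Then $[D,a]=da$, as one checks on generators. Let $\langle a,k\rangle$ be the coefficient of the monomial $n_1\cdots n_n$ in $a\cdot k$. This pairing is perfect, and $\langle da,k\rangle=\pm\langle a,Dk\rangle$. Hence
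$$H_n(\mathcal E_W;\mathbb Q)=H_0(K_W),$$
compatibly with enlarging $W$.

For $p\in N\otimes W_{\mathbb R}$, let $a_p$ be obtained from $a$ by substituting $\tau-\langle p,d\xi\rangle$ for $\tau$. As operators $a_p=e^{-p}ae^p$, so
$$\langle a_p,k\rangle=\langle a,e^pk\rangle.\tag{3}$$

### Definition of ch

Call a lift of a Lagrangian $L$ to $\mathcal E_W$ *exact* if it pulls $\vartheta$ back to an exact form.

Exact lifts exist for large $W$. The Chern class in $H^2(L;W)$ maps to $\pm[\omega|_L]=0$ in $H^2(L;R)=\varinjlim H^2(L;W)$, so some lift exists. On it $\vartheta$ is closed. Enlarge $W$ to contain its periods, and remove them by changing the lift by a map $L\to W_{\mathbb R}/W$.

Two exact lifts differ by a map whose class lies in the kernel of $H^1(L;W)\to H^1(L;\mathbb R)$. This kernel is zero, so they are homotopic.

We define $\operatorname{ch}(L)\in H_0(K(B))=\varinjlim H_0(K_W)$ to be the class of an exact lift. Its $\bigwedge^0R$-component is $[L]\in H_n(X(B);\mathbb Q)$.

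Along a lifted path of Lagrangian immersions, $[\vartheta]$ changes by the flux. So $\operatorname{ch}$ is invariant under Hamiltonian isotopy.

### Correspondences

Let $m=\dim B'$. The manifold $Y=\overline{X(B')}\times X(B)$ belongs to the tropical torus with period map $(-Q')\oplus Q$. After changing the sign of $\Lambda'$, its complex is $K(B')\otimes_{\bigwedge R}K(B)$.

Let $\operatorname{Tr}$ be the chain map from this complex to $K(B)$ taking the coefficient of $\lambda'_1\cdots\lambda'_mn'_1\cdots n'_m$. The same coefficient of a product gives a perfect $\bigwedge R$-valued pairing on $K(B')$. Therefore
$$\gamma\longmapsto\Phi_\gamma,\qquad\Phi_\gamma(k)=\operatorname{Tr}(k\gamma),$$
is a bijection from degree-zero cycles to morphisms $K(B')\to K(B)$.

**Lemma 3.2.** *Let $\Gamma$ be a Lagrangian in $Y$ with $\operatorname{ch}(\Gamma)=[\gamma]$, and let $p$ be a regular value of $\Gamma\to B'$. Then*
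$$\operatorname{ch}(\Gamma(F_p))=\pm[\Phi_\gamma(e^p)],$$
*with a sign depending only on orientation conventions. If $\Gamma$ is rationally framed, so is $\Gamma(F_p)$.*

*Proof.* Take $W$ with $p\in N'_{\mathbb Z}\otimes W$. On the cover of $\mathcal E_W(Y)$ where $u'\in\Lambda'_{\mathbb R}$, define a map to $\mathcal E_W(X(B))$ by
$$\rho(u',\xi',u,\xi,w)=(u,\xi,w-\langle p,\xi'\rangle).$$
Then $\rho^*\tau=\tau_Y+\langle Q'u'-p,d\xi'\rangle$. On the slice $\operatorname{ev}Q'u'=p$ we have $\rho^*\vartheta=\vartheta_Y$. So $\rho$ takes this slice of an exact lift of $\Gamma$ to an exact lift of $\Gamma(F_p)$.

Represent the Poincaré dual of the lifted $\Gamma$ by an invariant form $\hat\gamma$. For closed $a\in\mathcal I$ of degree $n$, the number $\langle a,\operatorname{ch}\Gamma(F_p)\rangle$ is, up to sign, the integral of $\rho^*a\wedge\hat\gamma$ over the slice. By Stokes we may move the slice to $u'=0$, where $\rho^*a=a_p$. As all forms are now invariant, the integral is
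$$\pm\int_{\mathcal E_W(Y)}du'^1\cdots du'^m\,a_p\,\hat\gamma
=\pm\langle du'^1\cdots du'^m\,a_p,\gamma\rangle
=\pm\langle a,\operatorname{Tr}(e^p\gamma)\rangle,$$
by (3).

For the last claim, apply $(u',\xi')\mapsto(u'/t,t\xi')$ to the tangent spaces of $\Gamma$ along the slice. By transversality, as $t\to0$ they converge to $\Lambda'_{\mathbb R}\oplus T\Gamma(F_p)$. So the stable Gauss map of $\Gamma(F_p)$ is homotopic to the restriction of that of $\Gamma$. ∎

**Lemma 3.3.** *Let $B$ be any tropical torus.*

1. *Every class in $H_0(K(B))$ has a positive multiple of the form $\operatorname{ch}(L)$ with $L$ rationally framed.*
2. *If $L$ is rationally framed and $\operatorname{ch}(L)=0$, then a positive multiple of $L$ is null-cobordant.*

*Proof.* Up to homotopy, a Lagrangian bundle map from a $d$-manifold $V$ to $\mathbb C^d$ is a trivialisation of $TV\otimes\mathbb C$. A stable trivialisation suffices, also relative to the boundary, because $\mathrm U/\mathrm U(d)$ is $2d$-connected.

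(1) Rational framed bordism is rational homology. So a multiple of the class is represented by a stably framed manifold $L\to\mathcal E_W$. The framing gives a Lagrangian bundle map with null-homotopic stable Gauss map, and $\omega$ pulls back to $d\vartheta$. Apply (H1) and lift the homotopy to $\mathcal E_W$. Then apply (H2) to make the lift exact.

(2) Consider bordism over $\mathcal E_W$ of oriented manifolds with a stable trivialisation of the complexified tangent bundle. By the Pontryagin–Thom theorem and the Thom isomorphism, it is rationally $H_*(\mathcal E_W\times\mathrm U/\mathrm{SO};\mathbb Q)$. For large $W$, the exact lift of $L$ represents zero there, by the hypotheses and the Künneth formula.

So some multiple of $L$ bounds such a manifold $V\to\mathcal E_W$. Since $\vartheta$ is exact on $\partial V$, we have $[\omega]=0$ in $H^2(V,\partial V;\mathbb R)$. Apply (H1) relative to a collar, with target the product of a half-plane and $X(B)$. As in [RF, Proposition 3.6], this gives a null-cobordism. ∎

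*Proof of Theorem 3.1.* The map is well defined by Lemma 3.2, and its restriction is onto by Lemma 3.3(1).

Let $L$ be rationally framed with $\operatorname{ch}(L)=\sum_i[\Phi_{\gamma_i}(e^{p_i}-1)]$. By Lemma 3.3(1), for some $k>0$ there are rationally framed $\Gamma_i$ with $\operatorname{ch}(\Gamma_i)=k[\gamma_i]$. After a Hamiltonian perturbation, $p_i$ and $0$ are regular values. By Lemma 3.2, with suitable signs,
$$kL-\sum_i\pm\big(\Gamma_i(F_{p_i})-\Gamma_i(F_0)\big)$$
is rationally framed and has $\operatorname{ch}=0$. By Lemma 3.3(2), $L$ has finite order. ∎

## 4. The first-order part of Alg

From now on $B=J$. This section adapts Griffiths's idea of dividing an intermediate Jacobian by an abelian subvariety.

The symplectic form on $\Lambda\oplus N$ induces a perfect skew pairing $(\ ,\ )$ on $\bigwedge^3(\Lambda\oplus N)$. Each $D_y$ is skew-adjoint because $Q_y$ is symmetric. Hence $(h,D_yh')$ is symmetric in $h,h'\in H_+$.

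**Lemma 4.1.** *Let $z\in\mathbb R^E$ be positive. Then $D_z:H_+\otimes\mathbb R\to H_-\otimes\mathbb R$ is bijective, and $(h,D_zh)$ is positive definite on the kernel of $D_z^2$ in $H_+\otimes\mathbb R$.*

*Proof.* Choose dual real bases with $Q_z\lambda_a=n_a$ and declare them orthonormal. Then $D_z$ is the lowering operator of an $\mathfrak{sl}_2$-action in which $H_\pm$ have weights $\pm1$. This gives bijectivity.

The pairing $(h,h')$ is the scalar product of $\iota h$ with $h'$, where $\iota$ is the Weyl element $\lambda_a\mapsto n_a$, $n_a\mapsto-\lambda_a$. If $h\ne0$ and $D_z^2h=0$, then $h$ generates a two-dimensional representation. So $\iota h=D_zh$ and $(h,D_zh)=|D_zh|^2>0$. ∎

Put $A_+=D_x^{-1}A_-$ and $A=A_+\oplus A_-$. The $D_y$ commute, so for $y\in U$,
$$D_yA_+\subset A_-,\qquad D_yA_-=D_xD_yA_+=0 .$$
By Lemma 4.1 the pairing is nondegenerate on $A$. We obtain a graded decomposition
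$$\textstyle\bigwedge^3(\Lambda\oplus N)=A\oplus A^\perp,\tag{4}$$
stable under all $D_y$ with $y\in U$. Condition $(*)$ is equivalent to:
$$\text{there is }h\in H_+\text{ with }\kappa(y)-D_yh\in A_-\text{ for all }y\in U.\tag{5}$$
Indeed, taking $y=x$ in (5) gives $h\equiv D_x^{-1}\kappa(x)$ modulo $A_+$.

Write $\ell=\sum_iy^it_i$, where the $t_i$ are a basis of the $\mathbb Q$-span of the lengths. Then the $y^i$ are a basis of $U$, and $Dh=\sum_i(D_{y^i}h)\,t_i$ for $h\in H_+$.

**Lemma 4.2.** *The space $DH_++A_-\otimes R$ is contained in $\operatorname{Alg}$. It contains the $H_-\otimes R$-component of every element of $\operatorname{Alg}$.*

*Proof.* Set $\Lambda'=A_+$, $N'=A_-$ and $Q'=D_\ell$, with any choice of lattices. By Lemma 4.1 this defines a polarised torus $B'$. Project $K(B')$ onto $(\Lambda'\oplus N')\otimes\bigwedge R$ and include this in $K(J)$. The result is a morphism sending $e^p-1$ to $p$. So $A_-\otimes R\subset\operatorname{Alg}$.

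Conversely, the $H_-\otimes R$-component of a boundary lies in $DH_+$. Let $\Phi:K(B')\to K(J)$ be a morphism. Its part preserving the exterior degree in $R$ is again a morphism. Let $\psi:\Lambda'\oplus N'\to\bigwedge^3(\Lambda\oplus N)$ be the corresponding component, and put
$$V_+=\psi(\Lambda')\subset H_+,\qquad V_-=\psi(N')\subset H_- .$$
The $H_-\otimes R$-component of $\Phi(e^p-1)$ lies in $V_-\otimes R$.

For a linear map $\eta:R\to\mathbb Q$ and $y=\eta(\ell)$, the chain map condition gives
$$D_y\psi(\lambda')=\psi(\eta Q'\lambda'),\qquad D_yV_-=0 .$$
Thus $D_yV_+\subset V_-$ for all $y\in U$. Since $\det Q'\ne0$, some $\eta Q'$ is invertible, and so $\dim V_-\le\dim V_+$. As $D_x$ is injective on $H_+$, we get $D_xV_+=V_-$. Hence $V_-$ is stable under every $D_yD_x^{-1}$, and $V_-\subset A_-$. ∎

## 5. Proof of Theorem A

Put $p_v=p_v(\ell)\in N\otimes R$. For every edge,
$$p_{e^-}+b_e\ell_e=p_{e^+}+Q\lambda_e.\tag{6}$$
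Let $\varphi_e(s)=(1-s)p_{e^-}+sp_{e^+}$, and define
$$c_k=\sum_e\lambda_eb_e\int_0^1\frac{\varphi_e(s)^k}{k!}\,ds\ \in\ \Lambda\otimes\textstyle\bigwedge^{k+1}N\otimes\bigwedge^kR,\qquad c=\sum_kc_k .$$
In particular $c_1=\sum_i\kappa(y^i)t_i$. By Lemma 4.2 and (5),
$$(*)\iff c_1\in DH_++A_-\otimes R\iff c_1\in\operatorname{Alg}.\tag{7}$$

The next lemma is modelled on Polishchuk's relations between tautological cycles [Po]. See [LS, Proposition 2.12] for the algebraic statement.

**Lemma 5.1.** *The $c_k$ are cycles. If $c_1\in\operatorname{Alg}$, then $c_k\in\operatorname{Alg}$ for all $k\ge1$.*

*Proof.* Let $ds$ and $\nu$ be odd symbols of degrees $-1$ and $1$. Let $\Omega$ be the algebra of families
$$(a_e+a'_e\,ds+m_e\,\nu+m'_e\,ds\,\nu)_{e\in E},\qquad a_e,a'_e,m_e,m'_e\in\mathbb Q[s],$$
satisfying two conditions. The $a_e$ define a continuous function on $G$, and at each vertex $v$,
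$$\sum_{e^+=v}m_e(1)=\sum_{e^-=v}m_e(0).$$
The cohomology of $(\Omega,ds\,\partial_s)$ has the following basis:

- the constant $1$;
- for $f\notin T$, the form $\alpha_f$ equal to $ds$ on $f$ and zero elsewhere;
- for $f\notin T$, the form $\nu_f=(b_e(\lambda_f)\,\nu)_e$;
- a form $\mu$ equal to $ds\,\nu$ on one edge and zero elsewhere.

Give $\Omega\otimes K_W$ the differential $d$ extending $ds\,\partial_s$ and $D$, with $d\nu=ds\,\ell_e$ on the edge $e$. The map $\int=\sum_e\int_0^1m'_e(s)\,ds$ is a chain map to $K_W$, by the vertex condition. By (6), the degree-zero element
$$P=(\varphi_e+\lambda_e\,ds+\nu\,b_e)_e$$
is closed. Since $\int P^{k+2}=(k+2)!\,c_k$, the $c_k$ are cycles.

Write $P=\sum_f(\lambda_f\alpha_f+n_f\beta_f)$, where $\beta_f\in\Omega\otimes\bigwedge W_{\mathbb Q}$ and $\beta_f\equiv-\nu_f$ modulo $W$. From $dP=0$, each $d\beta_f$ is a $W$-combination of the $\alpha_{f'}$. So the free $K_W$-module $M$ on the $\alpha_f,\beta_f$ is a subcomplex. The inclusion of the direct sum of complexes
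$$K_W\cdot1\ \oplus\ M\ \oplus\ K_W\cdot\mu\ \subset\ \Omega\otimes K_W$$
is a quasi-isomorphism. Indeed, for the finite filtration by exterior degree in $W$, the associated graded differential is $ds\,\partial_s$.

Fix $k\ge2$. Modulo boundaries we can therefore write
$$P^k\equiv z_0+\sum_f(X_f\alpha_f+Y_f\beta_f)+z_2\,\mu,$$
with each of the three terms closed and of degree zero. Evaluating the function part at the root is a chain map that kills $P,\alpha_f,\beta_f$ and $\mu$. So $z_0$ is a boundary.

Let $\delta$ be the even derivation, linear over $\Omega\otimes\bigwedge R$, with $\delta\lambda_f=X_f$ and $\delta n_f=Y_f$. The middle term above is $\delta P$, so $[d,\delta]P=0$. Since the $\alpha_f,\beta_f$ are independent, $[D,\delta]=0$. Thus $\delta$ defines a morphism $K(J)\to K(J)$.

Multiplying by $P^2$ and applying $\int$ gives, modulo boundaries,
$$(k+2)!\,c_k\equiv2\,\delta(c_1)+z_2\int\mu P^2 .$$
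The last integral lies in $\bigwedge^2N\otimes\bigwedge^2R$, hence in $\operatorname{Alg}$ by (2). ∎

**Lemma 5.2.** *We have $\operatorname{ch}(Z_C)\equiv\pm2\sum_{k\text{ odd}}c_k$ modulo $\operatorname{Alg}$.*

*Proof.* Let $p\in N\otimes R$ represent the image of the root in $J$. Lift the piece at $v$ near $p+p_v$, and lift each edge piece starting from its tail. Let $s\in[0,1]$ be a parameter along the edge piece, constant near its ends. Put
$$w=-\langle p+p_v,\xi\rangle\ \text{ at }v,\qquad
w=-\langle p+p_{e^-},\xi\rangle-\ell_e\otimes s\varepsilon_e\ \text{ over }e .$$
By (6) these formulas glue to a lift $L_C\to\mathcal E_W$.

The closed form $\vartheta$ vanishes on the tori $T_e$, and these carry the first homology of each piece. By Mayer–Vietoris, $[\vartheta]$ comes from $H^1(G^\circ;\mathbb R)$. After enlarging $W$, we can therefore make the lift exact by changing $w$ by a function of $s$ on each edge.

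Now homotope $u$ linearly to $0$ on vertex pieces and to $s\lambda_e$ on edge pieces. On a vertex piece, $du=0$ and $\tau=-\langle p+p_v,d\xi\rangle$. By (3), the integral of a $g$-form $a\in\mathcal I$ over this piece is a fixed real multiple of $\langle a,e^{p+p_v}\rangle$.

On an edge piece, $du=\lambda_e\,ds$ and $\tau=-\langle p+\varphi_e,d\xi\rangle+t_e(s)\,ds$ for some $t_e(s)\in W_{\mathbb R}$. Integrating first over $T_e$ and using (3), the integral of $a$ is
$$\pm\int_0^1\big\langle a,\ e^{p+\varphi_e(s)}(\lambda_e+t_e(s))\,b_e\big\rangle\,ds,$$
with the same sign for all edges. Summing over the pieces gives
$$\operatorname{ch}(L_C)=[\pm e^pc+z],\qquad z\in\textstyle\bigoplus_k\bigwedge^kN\otimes\bigwedge^kR .$$
A priori $z$ is a real combination of such elements. It can be chosen rational because the other two classes are rational.

The involution $(u,\xi,w)\mapsto(-u,-\xi,w)$ preserves $\tau$. Hence $\operatorname{ch}(L_C^-)$ is obtained from $\operatorname{ch}(L_C)$ by multiplying the $\bigwedge^kR$-component by $(-1)^k$. The lemma follows from (2) and from $(e^{\pm p}-1)c_k\in\operatorname{Alg}$. ∎

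*Proof of Theorem A.* By Theorem 3.1 and Lemma 5.2, $Z_C$ has finite order if and only if $\sum_{k\text{ odd}}c_k\in\operatorname{Alg}$. The $H_-\otimes R$-component of this sum is $c_1$. By Lemmas 4.2 and 5.1, the condition is equivalent to $c_1\in\operatorname{Alg}$. Now apply (7). ∎

## 6. Genus three

Let $g=3$. For any matrix $Z\in\operatorname{Hom}(\Lambda,N)$, let $D_Z$ be the corresponding derivation. Identify $H_+$ with $\operatorname{Hom}(\Lambda,N)$ by $h\mapsto D_h(\lambda_1\lambda_2\lambda_3)$. Identify $H_-$ with the dual space by $D_Za=a(Z)\,n_1n_2n_3$. Then
$$(D_yh)(Z)=\Delta(h,Q_y,Z),$$
where $\Delta$ is the symmetric trilinear form with $\Delta(Z,Z,Z)=6\det Z$.

Let $\mathcal J$ be the smallest space of symmetric matrices that contains $Q_x$ and is stable under
$$Z\mapsto Q_yQ_x^{-1}Z+ZQ_x^{-1}Q_y\qquad(y\in U).$$
It contains $Q_y$ for every $y\in U$.

**Lemma 6.1.** *The space $A_-$ is the annihilator of $\mathcal J$. There is a unique symmetric $h$ such that*
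$$q'(y,Z)=\kappa(y)(Z)-\Delta(h,Q_y,Z)$$
*vanishes for $y=x$ and all symmetric $Z$. Condition $(*)$ holds if and only if $q'(U,\mathcal J)=0$.*

*Proof.* Work over $\mathbb R$, in a basis with $Q_x=I$. Up to a nonzero constant, $\Delta(Y,Z,V)=\operatorname{tr}((Y\times Z)V)$, where
$$Y\times Z=YZ+ZY-(\operatorname{tr}Y)Z-(\operatorname{tr}Z)Y+(\operatorname{tr}Y\operatorname{tr}Z-\operatorname{tr}YZ)I .$$
In particular $I\times Z=(\operatorname{tr}Z)I-Z$, which is a bijection on symmetric matrices. This gives the unique $h$. It is the symmetric part of $D_x^{-1}\kappa(x)$, since $\Delta(h,Y,Z)=\Delta(h^t,Y,Z)$ for symmetric $Y,Z$.

The annihilator of $\ker(D_x|_{H_-})$ is spanned by $I$. For $Y=Q_y$, the transpose $S_Y$ of $D_yD_x^{-1}$ is defined by $I\times S_YZ=Y\times Z$. Thus $S_YI=Y$ and
$$S_YZ\equiv-(YZ+ZY)+(\operatorname{tr}Y)Z+(\operatorname{tr}Z)Y\pmod I.$$
So the smallest space containing $I$ and stable under all $S_Y$ is $\mathcal J$. This proves the first claim, and the last follows. ∎

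### Proof of Theorem C

Take $T$ to be the star at vertex $0$, oriented outwards. Let $n_1,n_2,n_3$ correspond to the edges $23,31,12$. Then $b_{01}=n_3-n_2$, and cyclically, so $(Q_y)_{23}=-y_{01}$, and cyclically. We find
$$2\kappa(y)=y_{01}(\lambda_2+\lambda_3)n_2n_3+\text{cyclic},\qquad
2\kappa(y)(Q_z)=-y_{01}(z_{02}+z_{03})+\text{cyclic}.$$
Let $\sigma_i$ be the second elementary symmetric function of the three $y_e$ at vertex $i$. Then $\kappa(y)(Q_z)$ is the symmetric bilinear form of $-\sigma_0$.

Let $m_1,m_2,m_3$ be the products of opposite edge variables, with $m_1=y_{01}y_{23}$. Let $\mathcal V$ be the 7-dimensional span of the $\sigma_i$ and $m_k$. The forms $\Delta(h,Q_y,Q_y)$ make up the 6-dimensional span $\mathcal M$ of the $2\times2$ minors of $Q_y$. One minor is
$$Q_{12}Q_{13}-Q_{11}Q_{23}=\sigma_0+m_1 .$$
The space $\mathcal M$ is independent of the basis, hence invariant under permutations of the vertices. So it is the hyperplane of $\mathcal V$ spanned by all $\sigma_i+m_k$, and $\mathcal V=\mathcal M\oplus\mathbb Q\sigma_0$.

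By Lemma 6.1, the forms in $\mathcal V$ with $x$ in their radical are exactly the multiples of $q'$, and $q'\ne0$. Expanding (1) shows that $q\in\mathcal V$, and $x$ is in its radical. Hence $q$ is a nonzero multiple of $q'$, and
$$Z_C\text{ has finite order}\iff q(U,\mathcal J)=0.\tag{8}$$

We need three properties of $q$.

**(a)** *It has signature $(3,2)$ and radical $\mathbb Rx$.* For $\{i,j,k\}=\{1,2,3\}$, write $\hat y_{0i}=s_i+d_i$ and $\hat y_{jk}=s_i-d_i$. Then
$$q(y,y)=\sum_{i=1}^3\left[\frac{(d_j+d_k)^2}{x_{0i}}+\frac{(d_j-d_k)^2}{x_{jk}}-\Big(\frac1{x_{0i}}+\frac1{x_{jk}}\Big)(s_j-s_k)^2\right].$$

**(b)** *It has rank 2 on the span of any two coordinate vectors.* Indeed, (1) contains no term $y_e^2$, and every $y_ey_f$ with $e\neq f$ has nonzero coefficient.

**(c)** *The quartic $q(v\otimes v,v\otimes v)$ is an equation of $\Pi_0\cup\dots\cup\Pi_3$.* The minors vanish on $v\otimes v$. For $v=\sum v_an_a$ we have
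$$\sigma_0(v\otimes v)=v_1v_2v_3(v_1+v_2+v_3).$$

If $Z_C$ has finite order, then $U$ is isotropic by (8). So $r\le3$ by (a), which proves part 1. Part 4 is immediate from $(*)$. If $r=2$, then $\mathcal J=\langle Q_x,Q_y,Q_yQ_x^{-1}Q_y\rangle$ by Cayley–Hamilton, which gives part 3.

Let $r=3$. Work over $\mathbb R$ with $Q_x=I$.

Suppose $U$ is spanned by three matrices $V_i=w_i\otimes w_i$ with $w_i$ on the quartic. As $I\in U$, the $w_i$ are orthogonal, and we may rescale them so that $I=V_1+V_2+V_3$. Then $\mathcal J=U$. The equations $q(V_i,V_i)=q(I,V_i)=0$ force $q(V_i,V_j)=0$ for all $i,j$. So $Z_C$ has finite order.

Conversely, suppose $q(U,\mathcal J)=0$. By (a), $\mathcal J$ lies in the 4-dimensional space $U^\perp$, on which $q$ has rank 1.

Some $Y\in U$ has distinct eigenvalues. Otherwise every element of $U$ would be $\pm w\otimes w$ modulo $I$. Then $U$ would contain $w\otimes w-w'\otimes w'$ with $w,w'$ independent, and this matrix has distinct eigenvalues.

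Diagonalise $Y$ in an orthonormal basis $w_1,w_2,w_3$. Then $\mathcal J$ contains all diagonal matrices. If it contains nothing else, then $U=\mathcal J$ is spanned by the $w_i\otimes w_i$. These are isotropic, and (c) finishes the proof.

Otherwise $\mathcal J$ contains exactly one line of off-diagonal matrices, and this line is stable under $Z\mapsto YZ+ZY$. The pairwise sums of the eigenvalues of $Y$ are distinct. So, after renumbering, $\mathcal J\supset\operatorname{Sym}^2\Pi$ with $\Pi=\langle w_1,w_2\rangle$.

Since $q$ has rank at most 1 on $\operatorname{Sym}^2\Pi$, the quartic restricted to $\Pi$ is a square up to sign, possibly zero. Thus either $\Pi$ is one of the $\Pi_i$, or the four lines $\Pi\cap\Pi_i$ coincide in pairs. As $\Pi_i\cap\Pi_j=\mathbb Rb_{ij}$, in both cases $\Pi$ contains $b_e$ and $b_f$ for two distinct edges. This contradicts (b). ∎

**Example 6.2.** Let $t_1,t_2,t_3$ be rationally independent and close to 1. With indices modulo 3 in $\{1,2,3\}$, put
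$$\ell_{0i}=2t_i,\qquad\ell_{i,i+1}=2t_i-t_{i+1}.$$
Then $Q_\ell=\sum_it_i\,w_i\otimes w_i$ with $w_i=2n_{i+2}-n_{i+1}\in\Pi_i$. So $r=3$ and $Z_C$ has finite order.

**Example 6.3.** Give the edges at vertex $0$ length $1$, and the others length $\sqrt2$. Corradini's flux is $-\sqrt2$ modulo the minors of $Q_\ell$. These include $3+\sqrt2$ and, after a change of basis, $2+3\sqrt2$, so the flux is torsion. Take $x=(1,\dots,1)$ and let $y$ be the indicator of the edges at $0$. Then $q(y,y)=3$, so $Z_C$ has infinite order.

### Proof of Theorem D

In dimension 3, being rationally framed means having Maslov class zero. By Theorem 3.1, $\mathcal G\otimes\mathbb Q$ is the part of $H_0(K(J))/\operatorname{Alg}$ of positive exterior degree in $R$.

The homology splits according to the summands $\bigwedge^i\Lambda\otimes\bigwedge^{i+k}N\otimes\bigwedge^kR$. Let $k\ge1$. The summands with $i=0$ lie in $\operatorname{Alg}$ by (2). So do those with $i+k=3$, since they are obtained from the former by multiplying by the cycle $(\sum_f\lambda_fn_f)^i$.

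Only $H_-\otimes R$ remains. By Lemma 4.2, $\mathcal G\otimes\mathbb Q$ is its space of cycles modulo $DH_++A_-\otimes R$.

Here $\mathcal J=U$ is the space of all symmetric matrices, so $H_-/A_-=U^*$. Extend the six lengths to a basis of $R$ by elements $t_j$. An element
$$\sum_ea_e\ell_e+\sum_ja'_jt_j\in U^*\otimes R$$
is a cycle exactly when all $a'_j$ vanish and the matrix with rows $a_e$ is symmetric. So the cycles are the quadratic forms on $U$, a space of dimension 21. The boundaries are $\mathcal M$.

Restriction to the matrices $v\otimes v$ maps quadratic forms on $U$ onto quartic forms on $N$. Its kernel has dimension $21-15=6$, so it equals $\mathcal M$. Finally, $Z_C$ corresponds to $\pm2\sigma_0$ by Lemma 5.2, and the formula in (c) identifies its quartic. ∎

### The other bridgeless graph of genus three

**Lemma 6.4.** *Let $G$ be a 4-cycle with two opposite edges doubled, with rationally independent lengths. Then $Z_C$ has infinite order.*

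*Proof.* Take the tree $1\to2\to3\to4$, rooted at $1$, with edges $e_1,e_2,e_3$. The other edges are $f_1:2\to1$, $f_2:4\to1$ and $f_3:4\to3$. Then
$$b_{e_1}=n_1+n_2,\qquad b_{e_2}=n_2,\qquad b_{e_3}=n_2+n_3 .$$
Let $y\in U=\mathbb Q^E$ be $1$ on $e_2$, $-1$ on $f_2$, and zero elsewhere. Then $Q_y=0$ and $\kappa(y)=\lambda_3n_3n_2$. So $q'(y,Z)=-Z_{13}$.

The space $\mathcal J$ contains
$$Z=(n_1\otimes n_1)\,Q_x^{-1}\,(n_3\otimes n_3)+\text{transpose}.$$
Its entry $Z_{13}=(Q_x^{-1})_{13}=x_{e_1}x_{e_3}/\det Q_x$ is nonzero. By Lemma 6.1, $(*)$ fails. ∎

## 7. Higher genus

Restriction to a subgraph need not respect the period lattices, so it need not induce a map of Jacobians. We pass to subgraphs using a filtration instead.

**Proposition 7.1.** *Let $C'\subset C$ be given by a connected subgraph $G'$ of positive genus. Suppose the lengths of the edges outside $G'$ are rationally independent modulo the span of the lengths in $G'$. If $Z_C$ has finite order, so does $Z_{C'}$.*

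*Proof.* Choose the root in $G'$, and let $T$ extend a spanning tree of $G'$. Let $S$ be the set of edges in neither $T$ nor $G'$. By hypothesis its indicator $\chi$ lies in $U$. We have
$$D_\chi=\sum_{f\in S}n_f\,\partial/\partial\lambda_f,\qquad\kappa(\chi)=0 .$$

For $f\in S$, give $\lambda_f$ weight $1$ and $n_f$ weight $-1$. Give weight $0$ to the other basis vectors, whose span we identify with the space $\Lambda'\oplus N'$ of $G'$. Let $\mathcal F_k\subset\bigwedge^3(\Lambda\oplus N)$ be the span of the monomials of weight at most $k$.

This is the monodromy filtration of $D_\chi$, which is the lowering operator of an $\mathfrak{sl}_2$-action with these weights. Therefore $\ker D_\chi\subset\mathcal F_0$, and $\mathcal F$ is compatible with the $D_\chi$-stable decomposition (4).

Each $D_y$ preserves $\mathcal F$. On the associated graded space it acts as the derivation $D'_y$ of $G'$. The space $\operatorname{gr}_0$ is the direct sum of $\bigwedge^3(\Lambda'\oplus N')$ and copies of $\Lambda'\oplus N'$. Hence $D_x:\operatorname{gr}_0H_+\to\operatorname{gr}_0H_-$ is bijective. By (4), so is its direct summand
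$$D_x:\operatorname{gr}_0A_+\to\operatorname{gr}_0A_- .$$

Let $\pi:\mathcal F_0\to\bigwedge^3(\Lambda'\oplus N')$ be the projection, and put $V_\pm=\pi(A_\pm\cap\mathcal F_0)$. We have shown that
$$D'_xV_+=V_-,\qquad D'_yV_+\subset V_-,\qquad D'_xV_-=0 .$$
The space $U'$ for $C'$ is the restriction of $U$ to the edges of $G'$. So $V_-\subset A'_-$. Also $A_-\subset\ker D_\chi\subset\mathcal F_0$, so $V_-=\pi(A_-)$.

Now take $h$ as in (5). After subtracting its $A_+$-component, we may assume $h\in A^\perp$. Taking $y=\chi$ gives $D_\chi h\in A\cap A^\perp=0$, so $h\in\mathcal F_0$. From the definition of $\kappa$, we have $\kappa(y)\in\mathcal F_0$ and $\pi\kappa(y)=\kappa'(y)$. Applying $\pi$ to (5) gives
$$\kappa'(y)-D'_y\pi h\in A'_-\qquad\text{for all }y\in U .$$
This is (5) for $C'$, and Theorem A applies. ∎

*Proof of Theorem B.* Suppose every component $G_i$ of $G^\circ$ has genus at most 2. For such a component $\bigwedge^3N=0$, so $A_-=H_-$, and its class $c_1^{(i)}$ lies in $\operatorname{Alg}$ by (7). The inclusions $K(J_i)\to K(J)$ are morphisms. If $o_i$ is the root of $G_i$, then
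$$c_1=\sum_i\big(c_1^{(i)}+c_0^{(i)}p_{o_i}\big)\in\operatorname{Alg}.$$
So $Z_C$ has finite order.

Suppose instead that some component has genus at least 3. The first three steps of an ear decomposition give a bridgeless connected subgraph $G'$ of genus 3. Suppressing its bivalent vertices leaves a bridgeless trivalent graph on four vertices, whose lengths are still rationally independent.

Such a graph is either $K_4$ or the 4-cycle with two opposite edges doubled. By Theorem C(1) or Lemma 6.4, $Z_{C'}$ has infinite order. By Proposition 7.1, so does $Z_C$. ∎
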